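# Universality and classification of fluctuations for STIT tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale fluctuations of arbitrary quasi-local statistics of iteration stable (STIT) tessellations of $\mathbb R^d$. For every directional distribution, each such statistic agrees to leading order with a direction-weighted surface area. In the plane, and in every dimension when the directional distribution has a bounded density, we prove an expansion into $\lfloor d/2\rfloor$ martingales and an asymptotically independent Gaussian term. The resulting regimes are variance $R^{2d-2k}$ with a non-Gaussian limit, for an integer $1\le k<d/2$; variance $R^d\log R$ with a Gaussian limit; and variance of at most volume order. All of them occur.

## 1. Introduction

Let $d\ge2$, and let $\varphi$ be an even probability measure on $S^{d-1}$ whose support spans $\mathbb R^d$. Let $\Lambda=\varphi(du)\,dr$ be the measure on hyperplanes $\{x:\langle u,x\rangle=r\}$, and write $[c]$ for the set of hyperplanes meeting $c$. In the STIT process $Y=(Y_t)_{t>0}$ of Nagel and Weiss [NW], each cell $c$ is independently cut by $H\in[c]$ at rate $\Lambda(dH)$. We call $\varphi$ **regular** if it has a bounded density. The isotropic model is regular.

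### 1.1 Previous results

Schreiber and Thäle studied specific functionals in a growing convex window $RW$.

* In [ST12] they computed the variance of the direction-weighted surface area. For the isotropic surface area it has order $R^2\log R$ if $d=2$ and $R^{2d-2}$ if $d\ge3$.
* In [ST13] they proved the corresponding limit theorems. The limit is Gaussian for $d=2$. For $d\ge3$ they give a proof of non-Gaussianity for axis-parallel cuts in a cube.
* They treated planar vertex and maximal segment counts in [ST10], and intrinsic volumes of maximal polytopes of the isotropic model in [ST11]. They observed that the surface area governs the fluctuations of these functionals.

Those arguments use closed evolution equations, which are unavailable for a statistic such as the number of triangular cells. The best general result I know is due to Martínez and Nagel [MN]. For additive functionals with all moments it gives the variance bound $O(R^{2d-1+\varepsilon})$, and no limit law. They list the numbers and total volumes of $k$-faces for $d\ge3$ among the cases where no better bound was known.

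### 1.2 Observables

A *partition* is a locally finite subdivision of $\mathbb R^d$ into convex polyhedra, possibly unbounded. Write $B(x,r)$ for the open ball and $B_r=B(0,r)$. A **score** is a measurable assignment of a signed Radon measure $\mu(y,\cdot)$ to a partition $y$, with $\mu(y+x,A+x)=\mu(y,A)$. It is **$n$-local** if the following hold for all $x$ and all $\delta>0$:

* the restriction of $\mu(y,\cdot)$ to $B(x,\delta)$ depends only on the restriction of $y$ to $B(x,n+\delta)$;
* $|\mu|(y,B(x,1))\le n$.

A score $\mu$, which need only be defined almost surely on $Y_1$, is an **observable** if there are $n$-local scores $\mu_n$ with
$$\delta_n:=\big\|\,|\mu-\mu_n|(Y_1,B_1)\big\|_4=O(n^{-q})\quad\text{for every }q .$$

The main examples are the **cell-local** scores. For these, $|\mu|(Y_t,B_1)$ has all moments, uniformly in $t\in[\frac12,1]$, and for some $\ell$ the restriction of $\mu$ to $B(x,2)$ is determined by the cells within $\ell$ adjacency steps of those meeting $B(x,\ell)$. They are observables by Lemma 1. They include face counts, face volumes, curvature measures, and counts of cells of prescribed size, shape or number of neighbours.

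For an observable $\mu$ and a convex body $W$ with interior points, put
$$S_R=\mu(Y_1,RW),\qquad \bar S_R=S_R-\mathbb ES_R .$$
For even $\zeta\in L^2(\varphi)$, let $\Sigma_\zeta(y,W)$ be the surface area of the cell boundaries of $y$ in $W$, weighted by $\zeta$ of the unit normal.

### 1.3 New results

**Theorem A (universality).** *Let $\varphi$ be arbitrary. For every observable $\mu$ there is a unique even $\zeta\in L^2(\varphi)$ such that, for all $W$ and $\varepsilon>0$,*
$$\operatorname{Var}\big(S_R-\Sigma_\zeta(Y_1,RW)\big)=\begin{cases}O(R^2),&d=2,\\ O(R^{2d-3+\varepsilon}),&d\ge3.\end{cases}$$
*If $d=2$, then $\bar S_R/(R\sqrt{\log R})\Rightarrow N(0,\kappa^2\operatorname{Vol}W)$, where*
$$\kappa^2=2\int\frac{\zeta(u)^2}{\int|\det(u,u')|\,\varphi(du')}\,\varphi(du).\tag{1}$$
*If $d\ge3$, then $R^{1-d}\bar S_R\Rightarrow\Xi_1$, where $\Xi_1$ is non-Gaussian whenever $\zeta\ne0$, and*
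$$\mathbb E\,\Xi_1^2=\int\zeta(u)^2\iint_{(W\cap H)^2}\frac{dx\,dx'}{\Lambda([xx'])}\,\Lambda(dH).\tag{2}$$
*Here $u$ is the normal of $H$ and $xx'$ is the segment from $x$ to $x'$. In both cases the variances converge as well.*

The main theorem gives all further orders. To state it on one probability space, put
$$A_R=R^{-d}\mu(RY_R,RW).$$
By scaling, $A_R$ has the law of $R^{-d}S_R$.

**Theorem B (expansion).** *Suppose that $d=2$ or that $\varphi$ is regular. For every observable there are centred $L^2$ martingales $M_k(t)=M_k(t,W)$, and constants $\sigma,\kappa\ge0$ independent of $W$, such that*
$$A_R-\mathbb EA_R=\sum_{k=1}^{\lfloor d/2\rfloor}R^{-k}M_k(R)+R^{-d/2}G_R\tag{3}$$
*and the following hold.*

1. *$G_R\Rightarrow N(0,\sigma^2\operatorname{Vol}W)$, with convergence of variances. Moreover $G_R$ is asymptotically independent of every fixed random variable determined by $Y$.*
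2. *If $k<d/2$, then $M_k(t)$ converges in $L^2$ to a limit $\Xi_k$.*
3. *If $k=d/2$, then $\mathbb EM_k(t)^2=\kappa^2\operatorname{Vol}(W)\log t+O(1)$ and $M_k(t)/\sqrt{\log t}\Rightarrow N(0,\kappa^2\operatorname{Vol}W)$. If $\kappa=0$, then $M_k(t)$ converges in $L^2$ to a limit $\Xi_k$.*
4. *Each $\Xi_k$ either vanishes or satisfies $\mathbb E\exp(\varepsilon\Xi_k^2)=\infty$ for all $\varepsilon>0$.*

For odd $d$ set $\kappa=0$ and $\Xi_{d/2}=0$.

**Corollary C (classification).** *Under the hypothesis of Theorem B, exactly one of the following holds. In each case the variances converge too.*

* **(a)** *There is a least $k<d/2$ with $\Xi_k\neq0$. Then $R^{k-d}\bar S_R\Rightarrow\Xi_k$, which is non-Gaussian.*
* **(b)** *There is no such $k$, and $\kappa>0$. Then $\bar S_R/\sqrt{R^d\log R}\Rightarrow N(0,\kappa^2\operatorname{Vol}W)$.*
* **(c)** *There is no such $k$, and $\kappa=0$. Then $R^{-d/2}\bar S_R\Rightarrow N(0,\sigma^2\operatorname{Vol}W)+\Xi_{d/2}$, with independent summands. The second summand vanishes if $d=2$ or $d$ is odd.*

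The limit in (c) can be zero, for instance when $\mu$ is Lebesgue measure. Lemma 6 gives a criterion that excludes this.

**Corollary D (applications).** *Let $\mu$ be cell-local, and let $m(t)$ be the intensity of $\mu(Y_t,\cdot)$.*

1. *We have $\int\zeta\,d\varphi=m'(1)$, the left derivative. In particular, for every $\varphi$, face counts and total $k$-face volumes with $k<d$ have $\zeta\neq0$.*
2. *If the model is isotropic and $\mu$ is rotation covariant, then $\zeta\equiv m'(1)$.*
3. *Let the model be isotropic and $d\in\{2,3\}$. Let $\mathcal P$ be a measurable similarity-invariant class of polytopes that contains the typical cell with probability $p\in(0,1)$. Among the $N_R$ cells with centroid in $RW$, let $\hat p_R$ be the fraction lying in $\mathcal P$. Then $\sqrt{N_R}\,(\hat p_R-p)$ has a non-degenerate Gaussian limit.*

Thus in three dimensions shape frequencies obey a classical central limit theorem, although their numerators and denominators have non-Gaussian fluctuations of larger order.

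**Theorem E (sharpness).** *In the isotropic model, case (a) occurs for every $1\le k<d/2$, case (b) occurs for every even $d$, and case (c) occurs with $\sigma>0$. For axis-parallel cuts there is an observable with $\zeta=0$ and $\operatorname{Var}S_R\ge cR^{2d-3}$ for $W=[0,1]^d$. So the exponent $2d-3$ in Theorem A is optimal, and for $d\ge4$ Theorem B fails without a hypothesis on $\varphi$.*

For non-regular $\varphi$ and $d\ge3$, we do not classify the observables with $\zeta=0$.

**Method.** We condition $A_R$ on $Y_t$ with $t$ fixed, and expand in powers of $1/R$. The expansion comes from an inclusion–exclusion formula on the tree of cuts, in the spirit of Hoeffding's decomposition. The classical smoothing property of the Radon transform makes its error smaller than $R^{-d/2}$ by a power of $R$. Self-similarity then transfers the estimate to all time scales.

The martingale viewpoint is due to Schreiber and Thäle. The trichotomy parallels those for functionals of Gaussian fields [BM, DM] and for branching and fragmentation processes [JN, IKM].

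## 2. Preliminaries

Let $\mathcal F_t=\sigma(Y_s:s\le t)$. Write $y\boxplus Y_t$ for the result of subdividing the cells of $y$ by independent copies of $Y_t$. We use the following standard facts. For the first three see [NW, ST12].

* **(S1)** Given $\mathcal F_s$, the law of $Y_{s+t}$ is that of $Y_s\boxplus Y_t$.
* **(S2)** $Y$ is spatially stationary, and $Y^{(a)}:=(aY_{at})_{t>0}$ has the law of $Y$.
* **(S3)** The restriction of $y\boxplus Y_t$ to a ball has the law of the cell division chain in that ball at time $t$, started from the restriction of $y$.
* **(S4)** $\mathbb P(\text{some cell of }Y_1\text{ meeting }B_1\text{ has diameter}>r)\le Ce^{-cr}$. This holds because the typical cell is that of a Poisson hyperplane tessellation; see [ST13, §3].
* **(S5)** $Y_1$ is mixing [LR], and hence ergodic under $\mathbb Z^d$.

**Lemma 1.** *Cell-local scores are observables.*

*Proof.* Let $E_n(x)$ be the event that $|\mu|(y,B(x,2))\le n$ and that every cell meeting $B(x,n/2)$ has diameter at most $\sqrt n$. For large $n$ put $\mu_n(y,dx)=\mathbf 1_{E_n(x)}\mu(y,dx)$. The restriction of $y$ to $B(x,n)$ determines whether $E_n(x)$ holds, and on $E_n(x)$ it determines $\mu$ on $B(x,2)$. A unit ball containing $x$ lies in $B(x,2)$. Hence $\mu_n$ is $n$-local.

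By (S4) and Markov's inequality, the probability that $E_n(x)$ fails for some $x\in B_1$ decays faster than every power of $n$. Hölder's inequality finishes the proof. The estimates are uniform over $Y_t$, $t\in[\frac12,1]$. ∎

We treat two settings simultaneously:

* **(G)** $\varphi$ is arbitrary, $K=1$ and $\gamma_0=3/2$.
* **(R)** $\varphi$ is regular, $K=\lfloor d/2\rfloor$ and $\gamma_0=(d+1)/2$.

In both, $K<\gamma_0\le K+1$. For $d=2$ the two sets of parameters coincide. For bounded convex Borel sets $W$ and $R\ge\max(t,1)$, define
$$\Phi_R(t,W)=\mathbb E[A_R\mid\mathcal F_t]-\mathbb EA_R .$$

## 3. The expansion at a fixed time

**Proposition 2.** *Let $\mu$ be $n$-local, $T\ge1$, $t\le T$, and let $W\subset B_T$ be convex. There are $M_k(t,W)\in L^2$ such that*
$$\Big\|\Phi_R(t,W)-\sum_{k=1}^KR^{-k}M_k(t,W)\Big\|_2\le Cn^{b}R^{-\gamma_0}\qquad(R\ge nT).$$
*Here $b=b(d)$ and $C=C(d,\varphi,T)$. Moreover, for a bounded even function $\zeta$ with $\int\zeta\,d\varphi=m'(1)$,*
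$$M_1(t,W)=\Sigma_\zeta(Y_t,W)-t\operatorname{Vol}(W)\int\zeta\,d\varphi .\tag{4}$$

*Proof.* The values of $b$ and $C$ may increase from line to line.

**Step 1: averaging over the future.** For $0\le s\le1$ put $\nu_s(y,\cdot)=\mathbb E\,\mu(y\boxplus Y_{1-s},\cdot)$. By (S3) this is an $n$-local score. By (S1) and (S2),
$$\mathbb E[A_R\mid\mathcal F_t]=R^{-d}\nu_{t/R}(RY_t,RW).\tag{5}$$
If $y$ has at most $j+1$ cells and $|f|\le1$ is supported in a unit ball, then
$$\Big|\partial_s^l\int f\,d\nu_s(y,\cdot)\Big|\le C_{j,l}\,n^{l+1}.\tag{6}$$
To see this, apply the backward equation $l$ times to the chain in the concentric ball of radius $n+2$. Each application adds at most one cell, and each cell is cut at rate at most $2n+4$.

**Step 2: independent hyperplanes.** The right side of (5) depends only on $Y_t$ in the closed ball $D=\overline B_{T+2}$. Run a binary Yule tree of rate $\Lambda([D])$ up to time $t$. Its set $V$ of internal nodes has a size $N$ with all moments finite. Give these nodes independent marks $(u_i,r_i)$ with law $\varphi\otimes\mathrm{Unif}[-T-2,T+2]$, and let $H_i$ be the corresponding hyperplanes.

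The root receives $\mathbb R^d$. Node $i$ passes the part of its region in $\{\langle u_i,x\rangle\ge r_i\}$ to its first child, and the rest to its second. Empty regions are allowed. The leaves of this marked tree $\tau$ define a partition, also denoted by $\tau$. By Poisson thinning, its restriction to $D$ has the same law as that of $Y_t$.

It suffices to prove the expansion for $\tau$. Its coefficients are $L^2$ limits of linear combinations of the $\Phi_R$, so they are automatically functions of the restricted partition.

**Step 3: inclusion–exclusion on the tree.** For $J\subset V$ and $x\in\mathbb R^d$, define $\tau^{J,x}$ as follows. Delete each node $i\notin J$ together with its subtree on the side of $H_i$ not containing $x$, and let the other subtree take its place. For an $n$-local score $\nu$ and $I\subset V$, put
$$\nu_I(dx)=\sum_{J\subset I}(-1)^{|I\setminus J|}\nu(\tau^{J,x},dx),\qquad \hat\nu(\tau,dx)=\nu_V(dx).$$
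These measures are defined separately on each of the finitely many sets on which the sides containing $x$ are fixed. Möbius inversion gives $\nu(\tau,\cdot)=\sum_{I\subset V}\nu_I$. We need two properties.

(i) *$\nu_I$ is concentrated on $\{x:\operatorname{dist}(x,H_i)\le n\text{ for all }i\in I\}$.*

Indeed, $\tau^{J,x}$ and $\tau^{J\setminus\{i\},x}$ induce the same partition on the side of $H_i$ containing $x$. If $\operatorname{dist}(x,H_i)>n$, their contributions cancel by locality.

(ii) *$\nu_I=\mathbf 1_{P_I}\hat\nu(\tau_I,\cdot)$. Here $P_I$ is a convex set determined by the shape of $\tau$ and the marks outside $I$. If $P_I\neq\emptyset$, then $\tau_I$ is a tree with internal nodes $I$, whose shape is determined by $I$ and the shape of $\tau$.*

Let $P_I$ be the set of $x$ for which every node of $I$ survives in $\tau^{I,x}$. It is an intersection of half-spaces belonging to those ancestors of nodes of $I$ that lie outside $I$. On $P_I$, the choices at these ancestors are forced, and each subtree without a node of $I$ collapses to a leaf. Thus $\tau^{I,x}$ is a fixed tree $\tau_I$, and $\tau^{J,x}=(\tau_I)^{J,x}$. Off $P_I$, some $i\in I$ is absent from $\tau^{I,x}$, and the terms $J$ and $J\setminus\{i\}$ cancel.

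Apply this decomposition to $\nu_{t/R}$ and the dilated tree $R\tau$. Then (5) becomes $\sum_{I\subset V}T_I$, where
$$T_I=R^{-d}\,\hat\nu_{t/R}\big(R\tau_I,R(W\cap P_I)\big).$$
We estimate these terms conditionally on the shape of $\tau$. All resulting bounds are polynomial in $N$, so they can be averaged over the shape.

**Step 4: the terms with $|I|>K$.** The sum of the corresponding measures equals the full measure minus the terms with $|I|\le K$. By (ii), its variation on any unit ball is at most $Cn(N+1)^K$. By (i), it is concentrated on the points close to at least $K+1$ hyperplanes. Put $j=K+1$ and $\epsilon=(n+1)/R$. Averaging over unit balls gives
$$\Big|\sum_{|I|>K}T_I\Big|\le Cn(N+1)^K\sum_{|I|=j}\operatorname{Vol}\{x\in D:\operatorname{dist}(x,H_i)\le\epsilon\ \ \forall i\in I\}.$$
Each volume has second moment $\iint_{D^2}\pi(x,x')^j\,dx\,dx'$, where $\pi(x,x')$ is the probability that one hyperplane passes within $\epsilon$ of both points.

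In setting (G), $j=2$. We have $\pi\le C\epsilon$ and $\iint\pi\le C\epsilon^2$, so the second moment is at most $C\epsilon^3$.

In setting (R),
$$\pi(x,x')\le C\epsilon\,\varphi\{u:|\langle u,x-x'\rangle|\le2\epsilon\}\le C\epsilon\,(\epsilon/|x-x'|)^\theta\qquad(0\le\theta\le1).$$
Take $\theta=(d+1-j)/j$. Then $\theta\le1$ and $j\theta<d$, so the second moment is at most $C\epsilon^{d+1}$.

In both settings, these terms contribute $O(n^bR^{-\gamma_0})$ in $L^2$.

**Step 5: the remaining terms are convolutions.** We have $T_\emptyset=m(1-t/R)\operatorname{Vol}W$. By (6), this has the required Taylor expansion, with constant term $\mathbb EA_R$.

Let $1\le j=|I|\le K$, and condition also on the marks outside $I$. Then $P=W\cap P_I$ is a fixed convex set, and the marks in $I$ are still independent. Label them $1,\dots,j$. Their normals are almost surely linearly independent, because either $j=1$ or $\varphi$ is regular. Put $Ux=(\langle u_i,x\rangle)_{i\le j}$. Choose linear coordinates $x=(z,w)\in\mathbb R^j\times\mathbb R^{d-j}$ with $z=Ux$ and $dx=dz\,dw$.

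Let $\tau_0$ be $\tau_I$ with all offsets set to zero. By translation covariance, $\hat\nu_s(\tau_0,\cdot)$ is invariant under $\ker U$. It therefore equals $\psi_s(dz)\,dw$ for a signed measure $\psi_s$, which is concentrated on $[-n,n]^j$ by (i). Uniformly in the normals and in $|f|\le1$,
$$\Big|\partial_s^l\int f\,d\psi_s\Big|\le Cn^b\qquad(0\le l\le K+1).\tag{7}$$
Indeed, with $\chi=\mathbf 1_{B_1}/\operatorname{Vol}B_1$,
$$\int f\,d\psi_s=\int_{[-n-1,n+1]^j}\int f(Ux)\,\chi\big(x-(z',0)\big)\,\hat\nu_s(\tau_0,dx)\,dz',$$
and (6) applies to the inner integral.

Changing the offsets $r=(r_1,\dots,r_j)$ only translates the partition. Hence
$$T_I=R^{-j}\int g(r+z/R)\,\psi_{t/R}(dz),\qquad g(z)=\int\mathbf 1_P(z,w)\,dw.\tag{8}$$
Since $r$ has a bounded density, it suffices to expand (8) in $L^2(\varphi^j(du)\,dr)$.

**Step 6: expanding the convolutions.** In setting (G), $j=1$. Convexity of $P$ gives $g\le C$ and $\|g(\cdot+h)-g\|_1\le C|h|$. Thus $\|g(\cdot+h)-g\|_2\le C|h|^{1/2}$. By (7),
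$$T_I=R^{-1}\psi_0(\mathbb R)\,g(r)+O_{L^2}(n^bR^{-3/2}),$$
as required.

In setting (R), the Fourier transform of (8) in $r$ is
$$R^{-j}\,\widehat{\mathbf 1_P}\Big(\sum_i\xi_iu_i\Big)\int e^{i\xi\cdot z/R}\,\psi_{t/R}(dz).$$
Put $q=K-j$ and $a=\gamma_0-j\in(q,q+1]$. The degree $q$ Taylor polynomial of $e^{ix}$ has error at most $C|x|^a$ on all of $\mathbb R$. Insert it, and expand its coefficients in $s=t/R$ using (7). This gives
$$\int e^{i\xi\cdot z/R}\psi_{t/R}(dz)=\sum_{l=0}^qR^{-l}p_l(\xi)+O\big(n^bR^{-a}(1+|\xi|)^a\big),$$
where $p_l$ does not depend on $R$ and $|p_l(\xi)|\le Cn^b(1+|\xi|)^l$. By Plancherel's theorem and symmetry, it remains to show that
$$\iint\Big|\widehat{\mathbf 1_P}\Big(\sum_i\xi_iu_i\Big)\Big|^2|\xi_1|^{2\alpha}\,d\xi\,\varphi^j(du)\le C\qquad\text{for }\alpha\in\{0,a\}.\tag{9}$$

By regularity, the image of $d\xi_i\,\varphi(du_i)$ under $v_i=\xi_iu_i$ has density at most $C|v_i|^{1-d}$. We use the Riesz composition formula
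$$|\cdot|^{\beta-d}*|\cdot|^{\beta'-d}=C\,|\cdot|^{\beta+\beta'-d}\qquad(\beta,\beta'>0,\ \beta+\beta'<d).$$
It applies when $j\ge2$, since $2\alpha+j\le d+1-j<d$. When $j=1$, no convolution is needed. So the integral in (9) is at most
$$C\int|\widehat{\mathbf 1_P}(v)|^2\,|v|^{2\alpha+j-d}\,dv .$$
The exponent lies in $(-d,0]$. Splitting at $|v|=1$ bounds this by $C((\operatorname{Vol}P)^2+\operatorname{Vol}P)$, which proves (9). Summing over the at most $(N+1)^K$ sets $I$ gives the expansion.

**Step 7: the first coefficient.** Only the sets with $|I|\le1$ contribute to the coefficient of $R^{-1}$. The empty set contributes $-tm'(1)\operatorname{Vol}W$. Node $i$ contributes $\zeta(u_i)$ times the area of its cut in $W$, where $\zeta(u):=\psi_0(\mathbb R)$. Thus $\zeta(u)$ is the expected change of $\mu$, per unit area, caused by inserting the hyperplane $u^\perp$ at time zero. Since $\mathbb E\Phi_R=0$, the coefficient has mean zero. This gives $\int\zeta\,d\varphi=m'(1)$ and (4). ∎

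## 4. Extension to all observables

**Proposition 3.** *Let $\mu$ be an observable and $K<\gamma<\gamma_0$. There are $p>2$ and random variables $M_k(t,W)$ such that, for each $T$, uniformly in $t\le T$, convex $W\subset B_T$ and $R\ge\max(t,1)$,*
$$\|M_k(t,W)\|_p\le C,\qquad\Big\|\Phi_R(t,W)-\sum_{k=1}^KR^{-k}M_k(t,W)\Big\|_p\le CR^{-\gamma}.\tag{10}$$
*The $M_k$ are the $L^2$ limits of the coefficients $M_k^{(n)}$ belonging to $\mu_n$.*

*Proof.* Cover $RW$ by $O(R^d)$ unit balls. Minkowski's and Jensen's inequalities give
$$\|\Phi_R\|_4\le C,\qquad\|\Phi_R-\Phi_R^{(n)}\|_4\le C\delta_n.\tag{11}$$
Choose constants $c_{ki}$ with $\sum_{i=1}^Kc_{ki}\,i^{-l}=\mathbf 1\{k=l\}$ for $1\le k,l\le K$. Put $Z_k(R)=R^k\sum_ic_{ki}\Phi_{iR}$. By Proposition 2,
$$\|Z_k(R)-M_k^{(n)}\|_2\le CR^k\big(n^bR^{-\gamma_0}+\delta_n\big)\qquad(R\ge nT).$$

Fix $\gamma_1\in(\gamma,\gamma_0)$, and put $n(R)=\lfloor R^\eta\rfloor$ with $\eta>0$ small. For large $R$ and all $R'\in[R,2R]$,
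$$\|Z_k(R')-M_k^{(n(R))}\|_2\le CR^{k-\gamma_1}.$$
Summing over dyadic scales, we see that $Z_k(R)$ and $M_k^{(n(R))}$ converge in $L^2$ to a common limit $M_k$, at rate $R^{k-\gamma_1}$. By (11) and Proposition 2, the remainder in (10) is $O(R^{-\gamma_1})$ in $L^2$.

The difference $Z_k(2R)-Z_k(R)$ is $O(R^{k-\gamma_1})$ in $L^2$ and $O(R^k)$ in $L^4$. By interpolation, it is dyadically summable in $L^{p_1}$ for some $p_1>2$. So $M_k$ and the remainder are bounded in $L^{p_1}$. Interpolating once more gives (10). ∎

The coefficients of an asymptotic expansion are unique, so the $M_k$ inherit the linear properties of $\Phi_R$. They are centred martingales in $t$, additive in $W$, and translation covariant. By (5) and passage to the limit, $M_k(t,W)$ depends only on the restriction of $Y_t$ to $W+B_1$. The definition of $A_R$ also gives
$$\Phi_R(ts,W)=t^{-d}\,\Phi_{R/t}(s,tW)[Y^{(t)}],\qquad M_k(ts,W)=t^{k-d}M_k(s,tW)[Y^{(t)}],\tag{12}$$
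where the brackets mean evaluation on the rescaled process.

For bounded $\zeta$, the variance formula of Schreiber and Thäle [ST12] says that the variable in (4) satisfies
$$\mathbb EM_1(t,W)^2=\int\zeta(u)^2\iint_{(W\cap H)^2}\frac{1-e^{-t\Lambda([xx'])}}{\Lambda([xx'])}\,dx\,dx'\,\Lambda(dH).\tag{13}$$
For $t=1$ and $W=B_1$, this is comparable to $\|\zeta\|^2_{L^2(\varphi)}$. Hence the functions $\zeta_n$ belonging to $\mu_n$ converge in $L^2(\varphi)$ to some $\zeta$. With this $\zeta$, formulas (4) and (13) hold for every observable.

## 5. A single time scale

Let $Q=[0,1)^d$, and fix $p>2$ as above. An **increment field of size $\epsilon$** is an additive, translation covariant family $X(W)$ of functions of $(Y_1,Y_2)$, indexed by bounded convex Borel sets, with the following property. For convex $W\subset Q$ we have $\|X(W)\|_p\le\epsilon$, and for each $r\ge1$ there is a variable $X^r(W)$, depending only on $Y_1,Y_2$ in $Q+B_r$, such that
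$$\mathbb E[X^r(W)\mid\mathcal F_1]=0,\qquad\|X(W)-X^r(W)\|_p\le\epsilon\,r^{-d-2}.$$

The fields we need are
$$\Delta_k(W)=M_k(2,W)-M_k(1,W),$$
$$\mathcal E_\rho(W)=\Phi_\rho(2,W)-\Phi_\rho(1,W)-\sum_{k=1}^K\rho^{-k}\Delta_k(W)\qquad(\rho\ge2).$$
The field $\Delta_k$ has finite size, as it is its own approximation. The field $\mathcal E_\rho$ has size $C\rho^{-\gamma}$. For this, use (10), and obtain $\mathcal E_\rho^r$ by replacing $\Phi_\rho$ with $\Phi_\rho^{(n)}$, where $n=\lfloor r\rho/2\rfloor$. The error is controlled by (11).

**Lemma 4.** *Let $X$ have size $\epsilon$, and put $v(X)=\sum_{z\in\mathbb Z^d}\mathbb E[X(Q)X(Q+z)]$. Then $0\le v(X)\le C\epsilon^2$. For a convex body $W$ with interior points and $t\ge1$,*
$$\big|\mathbb EX(tW)^2-v(X)\operatorname{Vol}(W)\,t^d\big|\le C_W\,\epsilon^2t^{d-1}.\tag{14}$$
*Moreover, for every real $\theta$, as $t\to\infty$,*
$$\mathbb E\big[e^{i\theta t^{-d/2}X(tW)}\mid\mathcal F_1\big]\to e^{-\theta^2v(X)\operatorname{Vol}(W)/2}\quad\text{in }L^1.\tag{15}$$

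*Proof.* Let $W_z\subset Q+z$ and $W_{z'}\subset Q+z'$ be convex, with $|z-z'|$ large, and take $r=|z-z'|/4$. Given $\mathcal F_1$, the two approximations of range $r$ are centred. They are also conditionally independent, unless a cell of $Y_1$ meets both enlarged cubes. By (S4), that event has probability at most $Cr^de^{-cr}$. Since $p>2$, Hölder's inequality gives
$$|\mathbb E[X(W_z)X(W_{z'})]|\le C\epsilon^2(1+|z-z'|)^{-d-2}.\tag{16}$$

Let $I_t=\{z:Q+z\subset tW\}$. Then $|I_t|=t^d\operatorname{Vol}W+O(t^{d-1})$, and only $O(t^{d-1})$ other cubes meet $tW$. Also, at most $C|h|t^{d-1}$ points $z\in I_t$ have $z+h\notin I_t$. Summing covariances with (16) proves (14) and the bounds on $v(X)$.

For (15), the same estimate lets us discard the boundary cubes. Truncate $X^r(Q)$ at level $L$ and subtract the conditional mean given $\mathcal F_1$. Call the result $\xi_0$, and its translates $\xi_z$. These variables are bounded and conditionally centred, and they have range $r$ by (S3).

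The bound (16) holds for the translates of $X(Q)-X^r(Q)$, uniformly in $r$: as an approximation of range $r'$, take $0$ if $r'<r$ and $X^{r'}(Q)-X^r(Q)$ otherwise. For fixed $r$, it also holds for the translates of $X^r(Q)-\xi_0$, uniformly in $L$. By dominated convergence,
$$t^{-d}\,\mathbb E\Big(\sum_{z\in I_t}\big(X(Q+z)-\xi_z\big)\Big)^2$$
is arbitrarily small, uniformly in $t$, if first $r$ and then $L$ is chosen large. So it suffices to treat $t^{-d/2}\sum_{z\in I_t}\xi_z$.

The conditional variance of this sum is
$$\sum_{h}\ t^{-d}\sum_{z:\ z,z+h\in I_t}\mathbb E[\xi_z\xi_{z+h}\mid\mathcal F_1].$$
By (S5) and the mean ergodic theorem, the $h$-th term converges in $L^1$ to $\operatorname{Vol}(W)\,\mathbb E[\xi_0\xi_h]$. By (S4), its $L^1$ norm is at most $Ce^{-c|h|}$. Thus the conditional variance converges in $L^1$ to $\operatorname{Vol}(W)\sum_h\mathbb E[\xi_0\xi_h]$. If this limit is zero, we are done.

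Otherwise, note that with probability tending to one, all relevant cells of $Y_1$ have diameter at most $\log^2t$. Given $\mathcal F_1$, the $\xi_z$ then have a dependency graph of degree $O(\log^{2d}t)$. Janson's theorem [J] gives asymptotic normality for a sum of $N$ uniformly bounded variables with degree bound $\Delta\ge1$ and standard deviation $s$, provided $N^{1/3}\Delta^{2/3}/s\to0$. Here $N\asymp t^d$ and $s\asymp t^{d/2}$, so (15) follows. ∎

## 6. Summing over scales

### The remainder

Put $\Gamma_R(t)=\Phi_R(t,W)-\sum_{k\le K}R^{-k}M_k(t,W)$. This is a martingale for $t\le R$, and $\Phi_R(R,W)=A_R-\mathbb EA_R$. Let $t_l=2^{-l}R$, and choose $L$ with $t_L\in[1,2)$. By (12),
$$\Gamma_R(R)=\Gamma_R(t_L)+\sum_{l=1}^Lt_l^{-d}\,\mathcal E_{2^l}(t_lW)[Y^{(t_l)}].\tag{17}$$
The terms are orthogonal. The first has second moment $O(R^{-2\gamma})$ by (10). By (14), the $l$-th summand has second moment at most
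$$Ct_l^{-d}2^{-2\gamma l}=CR^{-d}\,2^{(d-2\gamma)l}.\tag{18}$$

Under the hypothesis of Theorem B we may take $K=\lfloor d/2\rfloor$ and $\gamma>d/2$. Put $G_R=R^{d/2}\Gamma_R(R)$, so that (3) holds. The bounds (18) are summable in $l$. Hence (14) gives $\mathbb EG_R^2\to\sigma^2\operatorname{Vol}W$, where
$$\sigma^2=\sum_{l\ge1}2^{dl}\,v(\mathcal E_{2^l})<\infty .$$

Up to an arbitrarily small $L^2$ error, only finitely many summands of (17) contribute to $G_R$. Apply (15) to them in turn, conditioning on $\mathcal F_{t_1},\mathcal F_{t_2},\dots$. For every fixed $t$ we obtain
$$\mathbb E[e^{i\theta G_R}\mid\mathcal F_t]\to e^{-\theta^2\sigma^2\operatorname{Vol}(W)/2}\quad\text{in }L^1.$$
Every bounded function of $Y$ is an $L^1$ limit of bounded $\mathcal F_t$-measurable variables. This proves Theorem B(1).

### The martingales

By (12) and (14), for $t\ge1$,
$$\mathbb E\big(M_k(2t)-M_k(t)\big)^2=t^{2k-d}\big(v(\Delta_k)\operatorname{Vol}W+O(1/t)\big).\tag{19}$$
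For $k<d/2$ this is summable over dyadic $t$, which proves B(2).

For $k=d/2$, put $\kappa^2=v(\Delta_k)/\log2$. Then (19) gives the variance assertion in B(3), and convergence in $L^2$ when $\kappa=0$.

Let $\beta_l=M_k(2^{l+1})-M_k(2^l)$ and $v=v(\Delta_k)\operatorname{Vol}W$. By (15), the conditional law of $\beta_l$ given $\mathcal F_{2^l}$ converges in probability to $N(0,v)$. Since also $\mathbb E\beta_l^2\to v$, the variables $\beta_l^2$ are uniformly integrable. It follows that $\mathbb E[\beta_l^2\mid\mathcal F_{2^l}]\to v$ in $L^1$, and that the Lindeberg condition holds.

These are the hypotheses of the martingale central limit theorem [HH, Cor. 3.1], so $M_k(2^L)/\sqrt L\Rightarrow N(0,v)$. For $2^L\le t\le2^{L+1}$, the difference $M_k(t)-M_k(2^L)$ is bounded in $L^2$. This proves B(3).

### Proof of Theorem A, apart from non-Gaussianity

Use setting (G). By (4) and scaling, $R^d\Gamma_R(R)$ has the law of the centred version of $S_R-\Sigma_\zeta(Y_1,RW)$. For $d=2$, we have just shown that its variance is $O(R^2)$. For $d\ge3$, summing (18) gives $O(R^{2d-2\gamma})$ for every $\gamma\in(1,3/2)$.

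The preceding analysis of $M_1$ holds for every $\varphi$, and gives the two limit theorems. Formula (2) follows from (13) by monotone convergence. In the plane, a chord of length $\ell$ with normal $u$ contributes to (13) the inner integral
$$2\int_0^\ell(\ell-x)\frac{1-e^{-tax}}{ax}\,dx\sim\frac{2\ell}{a}\log t,\qquad a=\int|\det(u,u')|\,\varphi(du').$$
As $a$ is bounded away from zero, dominated convergence gives (1).

Formulas (1) and (2) are strictly positive for $\zeta\ne0$. Applied to the difference of two candidates, this proves that $\zeta$ is unique.

## 7. The limits are non-Gaussian

**Proposition 5.** *In either setting, if $M_k(t,W)$ is not almost surely zero, then*
$$\mathbb P\big(|M_k(t,W)|>x\big)\ge e^{-Cx\log x}\qquad\text{for large }x.$$

*Proof.* The idea is to repeat one effective cut many times. Let $D=\overline B_T$ contain $W+B_2$. A *history* of length $j$ is a sequence of $j$ successive cuts of $D$, each given by a cell and a hyperplane cutting it. Let $\vartheta_j$ be the finite measure on histories obtained by using counting measure for the cells and $\Lambda$ for the hyperplanes. On histories of length $j$, the history of $Y$ up to time $t$ has a $\vartheta_j$-density bounded below by
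$$\frac{t^j}{j!}\,e^{-t(j+1)\Lambda([D])}.\tag{20}$$
Write $M_k(t,W)=F(h)$, where $h$ is this history.

*Separated cuts have additive effects.* For almost every $h$, every cell $c$ of its final partition, and almost all $H_1,\dots,H_N\in[c]$ that are pairwise disjoint in $D$, we claim that
$$F(h,H_1,\dots,H_N)-F(h)=\sum_{i=1}^N\big(F(h,H_i)-F(h)\big).\tag{21}$$
Here the added hyperplanes cut only inside $c$.

Suppose first that $\mu$ is $n$-local. For large $R$, each ball of radius $2n/R$ centred in $W$ meets at most one $H_i$. By locality, the function of the partition in (5) then satisfies (21) exactly. By (20), its expansion holds in measure for every $\vartheta_j$. Uniqueness of coefficients gives (21) for $M_k^{(n)}$. Letting $n\to\infty$ gives it for $M_k$.

*An effective cut exists.* The function $F$ is centred and nonzero, so it is not almost everywhere constant. Hence $F(h,H)-F(h)$ is nonzero on a set of positive measure, for some length $j$. After a change of sign if necessary, there are $\delta>0$ and a set $\mathcal H$ of positive $\vartheta_j$-measure with the following property. Each $h\in\mathcal H$ has $|F(h)|\le1/\delta$, and has a cell $c$ for which
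$$E_h=\{H\in[c]:F(h,H)-F(h)\ge\delta\}$$
satisfies $\Lambda(E_h)\ge\delta$.

*Repeating the cut.* View $E_h$ as a subset of $S^{d-1}\times[-T,T]$. The directions whose section has length at least $\delta/2$ have $\varphi$-measure at least $\delta/(4T)$. By the pigeonhole principle, they contain a set of diameter at most $\theta=\delta/(8TN)$ and of $\varphi$-measure at least $c_1N^{1-d}$.

Two hyperplanes with normals in this set are disjoint in $D$ if their offsets differ by more than $T\theta$. Choose $H_1,\dots,H_N\in E_h$ successively, subject to this constraint. At each step the available offsets have length at least $\delta/2-2T\theta N=\delta/4$. The admissible tuples therefore have $\Lambda^N$-measure at least $(c_2N^{1-d})^N$. By (20) and (21),
$$\mathbb P\big(|M_k(t,W)|\ge\delta N-1/\delta\big)\ge e^{-CN\log N}.\qquad∎$$

If $\Xi_k\ne0$, then $M_k(t)=\mathbb E[\Xi_k\mid\mathcal F_t]\neq0$ for some $t$. Jensen's inequality gives
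$$\mathbb Ee^{\varepsilon\Xi_k^2}\ge\mathbb Ee^{\varepsilon M_k(t)^2}=\infty.$$
This completes the proofs of Theorems A and B.

**Proof of Corollary C.** If $\Xi_j=0$, then $M_j\equiv0$. The three cases therefore follow from (3). In case (c), B(1) implies that $G_R\to0$ weakly in $L^2$, so the cross term in the variance tends to zero. For $d=2$, formula (1) shows that $\kappa=0$ forces $\zeta=0$, and hence $\Xi_1=0$. ∎

## 8. Applications and sharpness

**Lemma 6.** *Let $\mu=\sum_c\mu_c$ be an observable, where $\mu_c$ is a finite signed measure on the cell $c$ that depends covariantly on $c$ alone. Let $h(c)$ be its total mass. Suppose that with positive probability $Y_{1/2}$ has a cell $c$ such that*
$$\Lambda\{H\in[c]:h(c^+)+h(c^-)\ne h(c)\}>0,$$
*where $c^\pm$ are the two parts of $c$. Then $\mathbb E\operatorname{Var}(S_R\mid\mathcal F_{1/2})\ge c_0R^d$ for some $c_0>0$ and all large $R$.*

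*Proof.* Let $w(c)$ be the variance of $\sum_{c'}h(c')$, summed over the subdivision of $c$ after time $1/2$. For a cell as in the hypothesis, $w(c)>0$, since both no cut and exactly one cut that changes the sum have positive probability. By (S1),
$$\operatorname{Var}(S_R\mid\mathcal F_{1/2})\ge\sum_{c\in Y_{1/2},\ c\subset RW}w(c).$$
For some $\delta>0$, the cells with $w(c)\ge\delta$ and diameter at most $1/\delta$ have positive intensity. Stationarity gives the claim. ∎

**Proof of Corollary D.** Let $m_n(t)$ be the intensities of the approximations in Lemma 1. On $[\frac12,1]$ they converge to $m$ uniformly, faster than every power of $n$. By (6), $|m_n''|\le Cn^3$. Apply the interpolation inequality
$$\|f'\|_\infty\le C\big(\|f\|_\infty+\sqrt{\|f\|_\infty\|f''\|_\infty}\big)$$
to $f=m_{n+1}-m_n$. It shows that $m_n'\to m'$ uniformly. Therefore
$$\int\zeta\,d\varphi=\lim_n\int\zeta_n\,d\varphi=\lim_nm_n'(1)=m'(1).$$
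For $k$-face volumes, $m(t)=t^{d-k}m(1)$ with $m(1)>0$. For face counts, $m(t)=t^dm(1)$. This proves part 1.

In part 2, each $\mu_n$ is rotation covariant, so each $\zeta_n$ is constant.

For part 3, let $\mu$ place the mass $h(c)=\mathbf 1_{\mathcal P}(c)-p$ at the centroid of each cell. By scaling, $m\equiv0$, so $\zeta=0$. Since $d\le3$, Corollary C(c) applies with a Gaussian limit. The quantity $h(c^+)+h(c^-)-h(c)$ lies in $\mathbb Z-p$ and is never zero. Lemma 6 therefore gives $\sigma>0$. Finally, $\sqrt{N_R}(\hat p_R-p)=S_R/\sqrt{N_R}$, and $N_R/R^d$ converges in probability to a positive constant. ∎

**Proof of Theorem E.** Consider first the isotropic model. We use a local version of the Crofton recursion in [ST11]. Let $\mathcal C_i(c,\cdot)$ be the $i$-th curvature measure of $c$, whose total mass is the intrinsic volume $V_i(c)$. Additivity and the local Crofton formula [SW, §5.3] give, for $0\le i<d$ and constants $b_i>0$,
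$$\mathcal C_i(c^+,\cdot)+\mathcal C_i(c^-,\cdot)-\mathcal C_i(c,\cdot)=\mathcal C_i(c\cap H,\cdot),$$
$$\int\mathcal C_i(c\cap H,\cdot)\,\Lambda(dH)=b_i\,\mathcal C_{i+1}(c,\cdot).$$
Put $\lambda_j(y,\cdot)=a_j\sum_{c\in y}\mathcal C_{d-j}(c,\cdot)$, where $a_0=1$ and $a_jb_{d-j}=a_{j-1}$. The generator of cell division maps $\lambda_j$ to $\lambda_{j-1}$, and $\lambda_0$ to $0$. Hence, for $1\le k\le d$,
$$\Pi_k(t,W)=\sum_{j=0}^k\frac{(-t)^{k-j}}{(k-j)!}\,\lambda_j(Y_t,W)$$
is a martingale.

Take the cell-local score $\mu=\sum_{j\le k}\frac{(-1)^{k-j}}{(k-j)!}\lambda_j$. Homogeneity gives $A_R=R^{-k}\Pi_k(R,W)$. Both $\mathbb EA_R$ and $\mathbb E\Pi_k(R,W)$ are independent of $R$, so both vanish. Thus $\Phi_R(t,W)=R^{-k}\Pi_k(t,W)$. Consequently $M_j=0$ for $j\ne k$, and $M_k=\Pi_k$ if $k\le d/2$.

For this score, $h(c^+)+h(c^-)-h(c)$ equals $a_kV_{d-k}(c\cap H)$ plus a linear combination of intrinsic volumes of $c\cap H$ of higher degree. It is positive for sufficiently small sections near a vertex. Lemma 6 gives
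$$\mathbb E\big(\Pi_k(R,W)-\Pi_k(R/2,W)\big)^2\ge c_0R^{2k-d}.$$
For $k<d/2$ this shows $\Xi_k\ne0$. For $k=d/2$, comparison with (19) shows $\kappa>0$. For $k>d/2$, all the $M_j$ vanish and $\operatorname{Var}S_R\ge c_0R^d$, so $\sigma>0$.

Now let $\varphi$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$. On each line $\mathbb R\times\{x'\}$, the cuts orthogonal to $e_1$ form a space-time Poisson process of rate $1/d$. Let $I_t^{x'}$ denote the off-diagonal double integral with respect to the compensated process of cuts made by time $t$. Define the cell-local score
$$\mu(Y_1,A)=\int_{\mathbb R^{d-1}}I_1^{x'}\big(\mathbf 1_A(a,x')\,\mathbf 1\{|a-a'|\le1\}\big)\,dx'.$$
Double Poisson integrals are martingales in $t$. So for $W=[0,1]^d$,
$$\Phi_R(1,W)=R^{-1}\int_{[0,1]^{d-1}}I_1^{x'}\big(\mathbf 1_{[0,1]}(a)\,\mathbf 1\{|a-a'|\le1/R\}\big)\,dx'.$$
The integrand has variance $O(1/R)$. Hence $\|\Phi_R(1,W)\|_2=O(R^{-3/2})$, and $\zeta=0$.

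With probability at least $c/R$, the restriction of $Y_1$ to $[-1,2]^d$ consists of exactly two cuts that are orthogonal to $e_1$, meet $W$, and lie less than $1/R$ apart. On that event the integrand equals $2+O(1/R)$. Therefore
$$\operatorname{Var}S_R\ge R^{2d}\,\mathbb E\Phi_R(1,W)^2\ge cR^{2d-3}.$$
For $d\ge4$, the conclusion of Theorem B with $M_1=0$ would give $\operatorname{Var}S_R=O(R^{2d-4}\log R)$, so it fails for this model. ∎
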